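# Convergence to the categorified Jones–Wenzl projector without positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Islambouli and Willis proved that the Khovanov complex of a complete infinite positive braid is the categorified Jones–Wenzl projector. We replace positivity by a sharp condition on the fractional Dehn twist coefficient ω and the number m of negative crossings: convergence holds whenever 2ω − m → ∞, and it requires ω → ∞. We also show that random infinite braids converge when a fixed positive proportion of their crossings is negative, the proportion being independent of the number of strands. For three strands we give a necessary and sufficient criterion.

## 1. Introduction

Fix $n\ge3$. We work over $\mathbb Z$ in Bar-Natan's dotted cobordism category [BN], writing $t$ and $q$ for the homological and quantum shifts. The Khovanov complex $C(w)$ of a braid word $w$ is the product of the complexes
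$$C(\sigma_i)=[\,1\to tq\,e_i\,],\qquad C(\sigma_i^{-1})=[\,t^{-1}q^{-1}e_i\to 1\,].$$
Its homotopy type depends only on the braid. For positive words this is the normalization of [IW]. Let $P$ be the categorified Jones–Wenzl projector on $n$ strands [CK].

The *order* $o(X)$ of a bounded-below complex is the supremum of the integers $d$ such that $X$ is homotopy equivalent to a complex vanishing in degrees $<d$. Following [Ro], write $X_\ell\to X$ if there are chain maps $f_\ell:X\to X_\ell$ with $o(\operatorname{Cone}f_\ell)\to\infty$. An infinite word *converges to $P$* if the complexes of its initial segments do.

### Previous results

Rozansky [Ro] proved that the infinite full twist converges to $P$. Islambouli and Willis [IW] proved the same for every positive infinite word that is *complete*, meaning that every generator occurs infinitely often. They also allowed finitely many negative crossings. Abel and Willis [AW] extended this to colored $\mathfrak{sl}_N$ and HOMFLY-PT complexes, and Willis [W] treated multicolored braids. These extensions still require a representative with finitely many negative crossings.

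In a different direction, [HM] and [BH] bound the ranks of Khovanov homology groups in terms of the fractional Dehn twist coefficient.

### New results

Define the *stable range* of a braid by
$$\nu(\beta)=\max\{\,o(\operatorname{Cone}f)\ :\ f:P\to C(\beta)\,\}.$$
Thus $C(\beta_\ell)\to P$ if and only if $\nu(\beta_\ell)\to\infty$. Let $m(w)$ be the number of negative letters of $w$. Let $\Delta$ be the half twist, and let $\omega$ be the fractional Dehn twist coefficient, with $\omega(\Delta^2)=1$. Put $J=J_n=\sigma_{n-1}\cdots\sigma_1\sigma_1\cdots\sigma_{n-1}$.

**Theorem A.** *Every braid word $w$ satisfies*
$$2\omega(w)-m(w)-1\ \le\ \nu(w)\ \le\ 2(n-1)\,\omega(w).$$
*Hence, for any sequence of words, and in particular for the initial segments of any infinite word,*
$$2\omega(w_\ell)-m(w_\ell)\to\infty\quad\Longrightarrow\quad C(w_\ell)\to P\quad\Longrightarrow\quad\omega(w_\ell)\to\infty .$$
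*The coefficients are optimal. For integers $a,b\ge0$,*
$$\omega(J^a\sigma_1^{-b})=a,\qquad \nu(J^a\sigma_1^{-b})=2a-b,\qquad \nu(\Delta^{2a})=2(n-1)a .$$

This contains the main theorem of [IW]. Indeed, inserting positive letters never decreases $\omega$, and long initial segments of a complete positive word contain $(\sigma_1\cdots\sigma_{n-1})^{na}=\Delta^{2a}$ as a subsequence.

The sufficient condition is the best possible one of its kind. For nonnegative integers $a_\ell,b_\ell$, the bounds $\omega(w_\ell)\ge a_\ell$ and $m(w_\ell)\le b_\ell$ force convergence to $P$ if and only if $2a_\ell-b_\ell\to\infty$.

For example, $(J\sigma_1^{-1})^\infty$ converges to $P$, while $(J\sigma_1^{-2})^\infty$ does not. In the first example two strands have linking number tending to $-\infty$, so no rewriting keeps the number of negative crossings bounded.

Taking closures gives a statement about every braid. Up to a $q$-shift, the Khovanov homology of the closure of $w$ agrees with the stable homology of the $n$-strand torus links in all homological degrees $<2\omega(w)-m(w)-1$.

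A *$p$-random word* is an infinite word with independent letters $\sigma_i^{\pm1}$. The index $i$ is uniform and, independently, the exponent is $-1$ with probability $p$. Let $\beta_\ell$ denote its initial segment of length $\ell$.

**Theorem B.** *For every $n$ and every $p\le1/75$, a $p$-random word almost surely converges to $P$, and $\liminf\nu(\beta_\ell)/\ell\ge 1/(600n)$. For $p\ge1/2$ it almost surely does not converge to $P$.*

**Theorem C.** *Let $n=3$.*

*(a) For every braid, $\nu(\beta)=\operatorname{wr}(\beta)-\sup(\beta)$, the exponent sum minus the Garside supremum. So $C(\beta_\ell)\to P$ if and only if $\operatorname{wr}(\beta_\ell)-\sup(\beta_\ell)\to\infty$.*

*(b) Let $p_c\approx0.404$ be the root of $12p^3-21p^2+9p-1$ in $(1/3,1/2)$. A $p$-random word almost surely converges to $P$ if $p<p_c$, and almost surely does not if $p>p_c$.*

The main new ingredient is Lemma 5, which shows that an adequate braid diagram confines the motion of arcs in the punctured disc. We do not obtain a closed formula for $\nu$ when $n\ge4$, and the constant $1/75$ is not optimized.

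## 2. The stable range

Let $\mathcal C_{a,b}$ be the additive category of $q$-shifted crossingless diagrams with $a$ top and $b$ bottom endpoints. The product $XY$ places $X$ above $Y$. Complexes are bounded below and finite in each degree.

A diagram has a *cup at $i$* if an arc joins its top points $i$ and $i+1$. Let $U_i\in\mathcal C_{n,n-2}$ consist of a cup at $i$ and $n-2$ through strands. Let $\bar U_i$ be its reflection, so that $e_i=U_i\bar U_i$. The Reidemeister moves give
$$C(\sigma_i^{\pm1})U_i\simeq t^{\pm1}q^{\pm2}U_i,\qquad C(\sigma_i\sigma_{i\pm1})U_i\simeq tq\,U_{i\pm1}.\tag{1}$$
Pulling a cup through a braid, as in [Ro], therefore gives, up to $q$-shifts,
$$C(\Delta_n)U_i\simeq t^{n-1}U_{n-i}\,C(\Delta_{n-2}),\qquad C(J_n)U_1\simeq t^2U_1\,C(J_{n-2}).\tag{2}$$

A circle is isomorphic to $q\oplus q^{-1}$, so every object is a sum of shifted circle-free diagrams. For circle-free $E,E'$, a nonzero morphism $q^aE\to q^bE'$ has $b>a$ unless it is a scalar multiple of an identity. Keeping only the summands $q^aE$ and the scalar maps between them therefore defines an additive functor $R_E$ to graded free modules.

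Over a field, we say that $E$ *occurs in $X$ in degree $h$* if $H^hR_E(X)\ne0$. By Gaussian elimination, a bounded complex over a field is equivalent to a *minimal* one, whose differentials strictly raise $q$-shifts. Its diagrams are exactly those that occur.

**Lemma 1.** *Over a field, $o(X)$ is the least degree in which some diagram occurs. Over $\mathbb Z$, it is the minimum of $o(X\otimes\mathbb F)$ over the finite prime fields $\mathbb F$. If $X$ has a filtration that is finite and split in each degree, then $o(X)$ is at least the least order of a subquotient.*

*Proof.* Suppose that no diagram occurs in the lowest degree of $X$, over the ground field or over any finite prime field, respectively. Then the first differential of every $R_E(X)$ is split injective. So the first differential of $X$, followed by projection to a suitable summand, is triangular with respect to $q$-shifts and has invertible diagonal. Gaussian elimination removes the lowest term, and it introduces no new diagrams.

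Repeating this proves the first two assertions, the opposite inequalities being clear. The third follows from long exact sequences. ∎

**Proposition 2.** *We have $\nu(\beta)=\min_i o(C(\beta)U_i)$. Moreover*
$$\nu(\alpha\beta)\ge\nu(\alpha)+\nu(\beta),\qquad \nu(w)\ge-m(w).$$

*Proof.* Let $\nu'(\beta)$ be the stated minimum. Suppose every diagram of a complex $Y$ has a cup, and so has the form $U_iD$. Eliminate the terms of $Y$ below degree $o(Y)$ and filter by the degree in $Y$. Lemma 1 gives
$$o(C(\beta)Y)\ge\nu'(\beta)+o(Y).\tag{3}$$
Every diagram in $\mathcal C_{n,n-2}$ has a cup, so $\nu'$ is superadditive. The bound $\nu'(w)\ge-m(w)$ is immediate.

By [CK], $P$ starts with $P^0=1$, its other terms are sums of non-identity diagrams, and $e_iP\simeq0\simeq Pe_i$. Hence $PU_i\simeq0$. For any $f:P\to C(\beta)$ we get $\operatorname{Cone}(f)U_i\simeq C(\beta)U_i$, so $\nu\le\nu'$.

Conversely, the cones of the natural maps $C(w\sigma_i)\to C(w)$ and $C(w)\to C(w\sigma_i^{-1})$ are equivalent to shifts of $C(w)e_i$. These maps therefore become equivalences after right multiplication by $P$. The projection $P\to1$ then gives
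$$f_w:\ P\simeq C(w)P\longrightarrow C(w).$$
Its cone is equivalent to $C(w)Y$ with $Y=t^{-1}P^{\ge1}$. By (3), the cone has order at least $\nu'(w)$. ∎

The maps $f_w$ commute up to homotopy with the natural maps. For positive words our limit is thus the inverse limit of [IW].

The *A-state* of a braid diagram is obtained by replacing each $\sigma_j$ by $1$ and each $\sigma_j^{-1}$ by $e_j$. Let $u$ be a word and let $E,F$ be crossingless diagrams. The diagram $FuE$ is *adequate* if, at every crossing, the two smoothing arcs lie on different components of its A-state. The next lemma is a tangle form of a standard fact about extremal Khovanov homology [Kh].

**Lemma 3.** *The complex $FC(u)E$ begins in degree $-m(u)$, with the A-state. If $FuE$ is not adequate, its order is at least $1-m(u)$.*

*Proof.* The first assertion is the definition of the complex. If both arcs at some crossing lie on one component, then by planarity the saddle there splits off a circle. Capping that circle gives a left inverse to the saddle. So the first differential is split injective, and Lemma 1 applies. ∎

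**Corollary 4.** *A positive word containing every generator has $\nu\ge1$.*

*Proof.* In the A-state of $wU_i$, both arcs at any letter $\sigma_i$ lie on the cup. ∎

## 3. Rays and adequate diagrams

Place $n$ punctures on the horizontal diameter of a disc. They cut it into gaps $0,\dots,n$, numbered from west to east. Let $\lambda_g$ be the path from the south pole to the north pole through gap $g$. These paths freely generate the fundamental groupoid on the two poles. A *ray* is a nonempty reduced word
$$(g_1,g_2,\dots,g_k)=\lambda_{g_1}\lambda_{g_2}^{-1}\lambda_{g_3}\cdots .$$
Braids act on the left. The generator $\sigma_j$ fixes $\lambda_g$ for $g\ne j$, and
$$\sigma_j^{\pm1}\lambda_j=\lambda_{j\pm1}\lambda_j^{-1}\lambda_{j\mp1},\qquad \Delta\lambda_g=\lambda_n\lambda_{n-g}^{-1}\lambda_0.\tag{4}$$

Write $r<r'$ if $r'$ branches off to the right of $r$ in the universal cover. This is the Nielsen–Thurston order. It is total and braid-invariant, and $\sigma_jr\ge r$ for all $r$ [SW]. We need only one comparison rule, in which the end of a word counts as the letter $-1$.

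> **(O)** Suppose two rays first differ in position $k$. Suppose also that either $k=1$ or both $k$-th letters are smaller than the preceding letter. Then the ray with the larger $k$-th letter is larger if $k$ is odd, and smaller if $k$ is even.

Indeed, a path heading west below the punctures turns right to go up, while one heading west above them turns left to go down.

Put $x=(1)$ and $y=(n-1)$. Then $x<y<\Delta x=(n,n-1,0)$. The fractional Dehn twist coefficient is the translation number
$$\omega(\beta)=\lim_{k\to\infty}\frac1k\max\{a:\Delta^{2a}x\le\beta^kx\};$$
see [Ma]. It satisfies $\omega(\beta^k)=k\omega(\beta)$ for $k\in\mathbb Z$ and $\omega(\Delta^2\beta)=\omega(\beta)+1$. If $\beta x\le\Delta^{2a}x$ then $\omega(\beta)\le a$, and likewise with both inequalities reversed.

For a nonempty set $G$ of gaps, let the *snake* $\operatorname{sn}(G)$ be the ray listing $G$ in decreasing order. By (O),
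$$x\le\operatorname{sn}(G)\le y\qquad\text{for }\emptyset\ne G\subset\{1,\dots,n-1\}.\tag{5}$$

**Lemma 5.** *Let $FuE$ be adequate, where $E$ has a cup. At each height of $u$ away from the crossings, let $G$ be the set of $g\in\{1,\dots,n-1\}$ such that the points $g$ and $g+1$ lie on the same component of the A-state of $FuE$. Then the sets at the bottom and top of $u$ are nonempty, and*
$$u\cdot\operatorname{sn}(G_{\rm bot})\le\operatorname{sn}(G_{\rm top}).$$

*Proof.* The cup of $E$ gives an element of $G_{\rm bot}$. Since braids preserve the order, it suffices to treat one letter, with a nonempty set $G$ below it and a set $G'$ above it.

For the letter $\sigma_j$ we have $G'=G$, and adequacy gives $j\notin G$. So $\sigma_j$ fixes $\operatorname{sn}(G)$.

For the letter $\sigma_j^{-1}$, the smoothing is $e_j$. Thus $j\in G\cap G'$, and the two sets agree outside $\{j-1,j+1\}$. Moreover
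$$j-1,\ j+1\notin G\cap G',\tag{6}$$
since otherwise the two arcs of $e_j$ would lie on one component. There are two cases.

*Case 1: $j$ has odd position in $\operatorname{sn}(G)$.* By (4), the image of the snake is obtained by replacing $j$ with $j-1,j,j+1$. The resulting word is reduced.

If $j+1\notin G$, the image first differs from $\operatorname{sn}(G')$ at the original position of $j$. At this odd position it has $j-1$, while $\operatorname{sn}(G')$ has $j$ or $j+1$.

If $j+1\in G$, then $j+1\notin G'$, and the first difference is one position earlier. At this even position the image has $j+1$, while $\operatorname{sn}(G')$ has $j$. In both situations the image is smaller, by (O).

*Case 2: $j$ has even position.* Now $j$ is replaced with $j+1,j,j-1$. After cancellation, the image is $\operatorname{sn}(G'')$, where $G''$ is the symmetric difference of $G$ and $\{j-1,j+1\}$. In this snake $j$ has odd position, so $j\pm1$ have even positions when present.

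By (6), $G'$ is obtained from $G''$ by deleting a subset of $\{j-1,j+1\}$. If that subset is nonempty, the two snakes first differ at an even position, where $\operatorname{sn}(G'')$ has the larger letter. Hence $\operatorname{sn}(G'')\le\operatorname{sn}(G')$. ∎

## 4. The lower bound in Theorem A

By Lemma 1 we may work over a field. The plan is to gain one homological degree for each half turn made by a ray. The crossing that completes a half turn can overshoot, and condition (L3) below compensates for this.

Let $X$ be a bounded complex over $\mathcal C_{n,n-2}$ and let $r$ be a ray. Say that $(X,r)$ has *level $d$* if the following hold.

- (L1) $o(X)\ge d$.
- (L2) The first letter of $r$ is $0$ or $1$.
- (L3) If $U_1$ occurs in $X$ in degree $d$, then $r\le x$.

Let $\phi$ denote the left–right flip of crossingless diagrams and cobordisms. On words put $\phi(\sigma_j)=\sigma_{n-j}$. Then $\phi C(w)=C(\phi w)$, and $\phi(w)=\Delta^{-1}w\Delta$ as braids.

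**Lemma 6.** *Let $(X,r)$ have level $d$. Let $u=su'$, where $s$ is a letter and $u'r\le y<ur$. Then $\big(\phi(C(u)X),\ \Delta^{-1}ur\big)$ has level $d+1-m(u)$.*

*Proof.* We have $y<ur\le sy$, which by (4) forces $s=\sigma_{n-1}$. Put $d'=d-m(u)=d-m(u')$, and take $X$ minimal.

Let $E$ be a diagram in $X^d$. If $E\ne U_1$, then $E$ has a cup at some $i\ge2$. By (L2), $r$ is then smaller than every snake containing $i$. If $E=U_1$, then $r\le x$ by (L3). In either case, (5) and Lemma 5 show that for any word $v$,
$$FvE\text{ adequate}\quad\Longrightarrow\quad vr\le\operatorname{sn}(G_{\rm top})\le y.\tag{7}$$

*Proof of (L1).* Since $ur>y$, no diagram $uE$ with $E$ in $X^d$ is adequate. Filter $C(u)X$ by the degree in $X$. By Lemma 3, every subquotient has order at least $d'+1$. Hence $o(C(u)X)\ge d'+1$.

*Proof of (L2).* By (4),
$$ur\le\sigma_{n-1}y=(n,n-1,n-2)=\Delta\cdot(1,2,n).$$
So $\Delta^{-1}ur$ starts with $0$ or $1$.

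*Proof of (L3).* Let $Y$ be a minimal model of $C(u)X$, and suppose that $q^bU_{n-1}$ is a summand of $Y^{d'+1}$. We must show that $ur\le\Delta x$.

Since $\bar U_{n-2}e_{n-1}=\bar U_{n-1}$, we have
$$\bar U_{n-2}C(u')X\ \simeq\ \bar U_{n-2}C(\sigma_{n-1}^{-1})Y\ =\ \big[\,t^{-1}q^{-1}\bar U_{n-1}Y\to\bar U_{n-2}Y\,\big].$$
The complex on the right begins in degree $d'$. Delooping the circle in $\bar U_{n-1}U_{n-1}$ gives a summand $q^{b-2}1$ in that degree, where $1$ is the identity on $n-2$ strands.

The differential maps this summand to $q^b\bar U_{n-2}U_{n-1}=q^b1$ and to terms $q^{b'-1}\bar U_{n-1}E'$. Minimality of $Y$ gives $b'\ge b+1$, and $\bar U_{n-1}E'$ contains at most one circle. After delooping, all the targets therefore have shift at least $b-1$. So this summand is a nonzero cohomology class for $R_1$. That is, $1$ occurs in $\bar U_{n-2}C(u')X$ in degree $d'$.

Filtering by the degree in $X$, we find $E$ in $X^d$ such that $1$ occurs in $\bar U_{n-2}C(u')E$ in degree $-m(u')$. By Lemma 3, the diagram $\bar U_{n-2}u'E$ is adequate, and its A-state consists of $n-2$ through strands and some circles.

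The cap $\bar U_{n-2}$ gives $n-2\in G_{\rm top}$. If $n-1\notin G_{\rm top}$, then $\operatorname{sn}(G_{\rm top})$ starts with $n-2$. If $n-1\in G_{\rm top}$, then the points $n-2,n-1,n$ at the top of $u'$ lie on one component. The points $1,\dots,n-3,n$ lie on distinct through strands, so in this case $G_{\rm top}=\{n-1,n-2\}$.

In both cases (7) gives $u'r\le(n-1,n-2)$. Therefore
$$ur\le\sigma_{n-1}\cdot(n-1,n-2)=(n,n-1)<(n,n-1,0)=\Delta x.\qquad∎$$

**Lemma 7.** *Suppose $(X,r)$ has level $d$ and $wr>\Delta^ky$, where $k\ge0$. Then $o(C(w)X)\ge d+k+1-m(w)$.*

*Proof.* We have $r<y\le\Delta^ky<wr$. Write $w=vu$, where $u$ is the shortest final segment with $ur>y$. Lemma 6 applies to $u$.

If $k=0$ we are done, because $C(v)$ lowers order by at most $m(v)$. If $k>0$, then
$$\phi(v)\,\Delta^{-1}ur=\Delta^{-1}wr>\Delta^{k-1}y .$$
Apply induction on $k$ to the word $\phi(v)$ and the pair given by Lemma 6. ∎

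Now take $X=\bigoplus_iU_i$. The pair $(X,x)$ has level $0$, and $o(C(w)X)=\nu(w)$. Put $K=\nu(w)+m(w)\ge0$. Lemma 7 forces
$$wx\le\Delta^Ky<\Delta^{K+1}x.$$
The same holds for $\phi(w)$, which has the same value of $K$. Consequently
$$w^2x<w\Delta^{K+1}x=\Delta^{K+1}\phi^{K+1}(w)\,x<\Delta^{2(K+1)}x .$$
Thus $2\omega(w)\le K+1$, which is the lower bound. ∎

## 5. The upper bound and sharpness

We use the Khovanov–Seidel action on modules over the zigzag algebra [KS], which we derive from the cobordism category.

Work over $\mathbb F_2$ and allow morphisms of all $q$-degrees. Let $\mathcal Z_a$ be the quotient of $\mathcal C_{a,n-2}$ by the ideal generated by:

- the identity maps of diagrams in which an arc joins two bottom points;
- the dots on arcs that meet the bottom.

Stacking diagrams on top preserves these ideals. The category $\mathcal Z_{n-2}$ is the category of finite-dimensional vector spaces, since only the identity diagram and its scalar endomorphisms survive. Every object of $\mathcal Z_n$ is a sum of copies of the $U_i$.

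Bending cobordisms shows that multiplication by $\bar U_i$ is left and right adjoint to multiplication by $U_i$. These adjunctions descend to the quotients, so
$$\operatorname{Hom}(U_i,X)\cong\bar U_iX\cong\operatorname{Hom}(X,U_i)^*\tag{8}$$
naturally in $X\in\mathcal Z_n$.

Identify $\mathcal Z_n$ with the finitely generated projective modules over $A=\operatorname{End}(\bigoplus U_i)$. By (8), $A$ is self-injective. It is nonnegatively graded, and its degree-zero part is spanned by the identities of the $U_i$.

Let $L$ be the one-dimensional simple quotient of $U_1$. It is not projective, because $\dim\operatorname{End}(U_1)=2$. As $A$ is self-injective, $L$ has infinite projective dimension.

By (8), $e_j$ acts as $M\mapsto U_j\otimes\operatorname{Hom}(U_j,M)$. This formula defines an exact functor on all modules, and the saddle transformations extend uniquely from projective modules to all modules. Each $C(w)$ thus acts on the derived category and preserves perfect complexes.

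Let $\nu_1(\beta)=\min_io(C(\beta)U_i)$, with orders now computed over $\mathcal Z_n$. Then $\nu\le\nu_1$. In $\mathcal Z_n$, formula (2) gives $C(\Delta^2)U_i\simeq t^{2n-2}U_i$. Hence
$$\nu_1(\gamma\Delta^{2a})=\nu_1(\gamma)+2(n-1)a\qquad(a\in\mathbb Z).\tag{9}$$

**Lemma 8.** *If $\omega(\gamma)<0$, then $\nu_1(\gamma)\le0$.*

*Proof.* By Dehornoy's theorem [De], every braid has a word that omits $\sigma_1$ or omits $\sigma_1^{-1}$. A word omitting $\sigma_1^{-1}$ sends $x$ to a ray $\ge x$, and so has $\omega\ge0$. We may therefore write $\gamma$ without the positive letter $\sigma_1$.

For each letter $s$ of this word there is a map $L\to C(s)L$ with perfect cone. If $s=\sigma_j^{\pm1}$ with $j\ge2$, it is the identity, since $e_jL=0$. If $s=\sigma_1^{-1}$, it is the inclusion of the degree-zero term, with cone $e_1L\cong U_1$.

Composing maps of the form $L\to C(s)L\to C(s)C(\gamma')L$, we obtain a map $L\to C(\gamma)L$ with perfect cone. This map is nonzero in the derived category. Otherwise a shift of $L$ would be a summand of a perfect complex, and $L$ would have finite projective dimension.

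Suppose that $\nu_1(\gamma)\ge1$. An injective resolution of $L$ consists of sums of the $U_i$ in degrees $\ge0$. Applying $C(\gamma)$ shows that $C(\gamma)L$ has cohomology only in degrees $\ge1$. It then receives no nonzero map from $L$, a contradiction. ∎

Apply Lemma 8 and (9) to $\gamma=\beta\Delta^{-2a}$ with $a=\lfloor\omega(\beta)\rfloor+1$. This gives $\nu(\beta)\le2(n-1)(\omega(\beta)+1)$ for every braid. By superadditivity,
$$k\,\nu(\beta)\le\nu(\beta^k)\le2(n-1)\big(k\,\omega(\beta)+1\big).$$
Letting $k\to\infty$ proves the upper bound.

**Sharpness.** We have $J=\Delta_n^2\Delta_{n-1}^{-2}$, and $B_{n-1}$ fixes $y$. Since $\Delta^{-2}y<x<y$, the function $\omega$ vanishes on $B_{n-1}$. Hence $\omega(J^a\sigma_1^{-b})=a$.

Corollary 4 applies to each half of $J$, so $\nu(J^a\sigma_1^{-b})\ge2a-b$. By (1) and (2), up to a $q$-shift,
$$C(J^a\sigma_1^{-b})U_1\simeq t^{2a-b}\,U_1C(J_{n-2}^a).$$
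The right side contains the diagram $U_1$ exactly once, in degree $2a-b$. So equality holds. Formula (2) gives $\nu(\Delta^{2a})=2(n-1)a$ in the same way. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Let $E\in\mathcal C_{n,n-2}$ be circle-free, and ignore $q$-shifts. If $E$ has a cup at $i$, then $C(\sigma_i^{\pm1})E\simeq t^{\pm1}E$. Otherwise $C(\sigma_i^{\pm1})E$ has the two circle-free terms $E$ and $t^{\pm1}e_iE$.

Start with the list $U_1,\dots,U_{n-1}$ and apply these rules to the letters of $w$, from right to left. We obtain a finite list of terms $t^hE$. By Lemma 1 and Proposition 2, $\nu(w)$ is at least the smallest $h$ in the list.

We control the list by an exponential weight, as is commonly done for biased exclusion processes. A *top arc* joins two top points, and its *span* is the difference of their positions. Let $k(E)$ be the number of top arcs and $a(E)$ the sum of the positions of their right endpoints. Put
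$$W(E)=\varepsilon^{k(E)}\,2^{a(E)},\qquad \varepsilon=(2000\,n\,2^n)^{-1}.$$

**Lemma 9.** *If $E$ has $c$ cups, then*
$$\sum_{i:\ E\text{ has no cup at }i}W(e_iE)\le\Big(\frac{10}{3}\,c+\frac1{2000}\Big)W(E).$$

*Proof.* Label each top point $\mathsf L$, $\mathsf R$ or $\mathsf T$ according as it is a left endpoint of a top arc, a right endpoint, or the end of a through strand. For adjacent points, $\mathsf{LR}$ is a cup, while $\mathsf{LT}$ and $\mathsf{TR}$ are impossible. The remaining possibilities for the points $i,i+1$ are as follows.

- **$\mathsf{TT}$.** A top arc is added, and $W$ is multiplied by at most $\varepsilon2^n$. These factors sum to at most $1/2000$.
- **$\mathsf{RL}$ or $\mathsf{RT}$.** The right endpoint $i$ is replaced by $i+1$, so $W$ doubles. Here $i$ ends a maximal run of $\mathsf R$'s. Every such run begins at a cup, so there are at most $c$ such indices.
- **$\mathsf{LL}$ or $\mathsf{TL}$.** Let $s$ be the span of the arc starting at $i+1$. The right endpoint $i+1+s$ is replaced by $i+1$, so $W$ is multiplied by $2^{-s}$.
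- **$\mathsf{RR}$.** Let $s$ be the span of the arc ending at $i$. The right endpoint $i$ is replaced by $i-s$, so $W$ is multiplied by $2^{-s}$.

Each arc is used at most twice in the last two cases. Spans are odd. Arcs of equal span are not nested, and each of them is or encloses a cup, so there are at most $c$ arcs of any given span. The last two cases therefore contribute at most $2c\sum_{s\text{ odd}}2^{-s}=4c/3$. Adding the contributions proves the lemma. ∎

Let $Z(w)=\sum9^{-h}W(E)$, summed over the list. For $p\le1/75$ we have
$$\theta:=\frac{1-p}{9}+9p\le\frac{31}{135},\qquad 1-\frac{13}{3}\theta\ge\frac2{405}.$$
Every diagram in the list has $c\ge1$ cups. In expectation, one further random letter multiplies its contribution to $Z$ by at most
$$\frac{c\theta+(n-1-c)+\theta\big(\frac{10}3c+\frac1{2000}\big)}{n-1}\ \le\ 1-\frac{\frac{2}{405}-\frac1{2000}}{n-1}\ \le\ 1-\frac1{250n}.$$
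Thus $\mathbb E\,Z(\beta_\ell)\le Z(\emptyset)\,e^{-\ell/(250n)}$.

There are finitely many diagrams $E$, so $W$ has a positive minimum. Markov's inequality gives a constant $K_n$ with
$$\Pr\Big[\nu(\beta_\ell)\le\frac{\ell}{600n}\Big]\le K_n\,9^{\ell/(600n)}\,e^{-\ell/(250n)}.$$
This is summable, because $(\ln9)/600<1/250$. The Borel–Cantelli lemma proves the first assertion.

For $p=1/2$, the braids $\beta_\ell$ and $\beta_\ell^{-1}$ have the same law, so $\Pr[\omega(\beta_\ell)\le0]\ge1/2$. The same inequality holds for $p>1/2$, since changing positive letters to negative ones never increases $\omega$. Hence, with probability at least $1/2$, we have $\omega(\beta_\ell)\le0$ infinitely often. In that event convergence fails, by Theorem A.

By Proposition 2, changing finitely many letters changes $\nu(\beta_\ell)$ by a bounded amount. Convergence to $P$ is therefore a tail event, and Kolmogorov's zero–one law shows that its probability is $0$. ∎

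## 7. Proof of Theorem C

**(a)** By Lemma 1 it suffices to prove the formula over each field. Write $\beta=\beta'\Delta^r$, where $\beta'$ is positive and not divisible by $\Delta$. By (2), $\nu(\beta)=\nu(\beta')+2r$. The quantity $\operatorname{wr}-\sup$ changes in the same way. We may thus assume $\beta=\beta'\ne1$.

Suppose $\beta$ has $s$ *syllables*, that is, maximal powers of one generator. Its interior syllables have length at least $2$. Its Garside factors are obtained by cutting between equal adjacent letters, so $\operatorname{wr}(\beta)-\sup(\beta)=s-1$. There are $s-1$ factors equal to $\sigma_1\sigma_2$ or $\sigma_2\sigma_1$, so $\nu(\beta)\ge s-1$ by Corollary 4.

For the opposite inequality we may lengthen the last syllable, since this does not decrease $\nu$. Put $\mu_i(\alpha)=o(C(\alpha)U_i)$. It suffices to prove the following.

> Let $\alpha$ be a positive word with $s$ syllables, all but possibly the first of length at least $2$. If $\alpha$ ends in $\sigma_i$ and $j=3-i$, then $\mu_j(\alpha)=s-1<\mu_i(\alpha)$.

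For $\alpha=\sigma_i^a$ we have $\mu_i=a$ and $\mu_j=0$. Assume the claim for $\alpha$, and consider $\alpha\sigma_j^a$ with $a\ge2$. By (1), $\mu_j(\alpha\sigma_j^a)=s-1+a>s$. The standard complex of a two-strand twist gives
$$C(\sigma_j^a)U_i\simeq[\,U_i\to tq\,U_j\to t^2q^3U_j\to\cdots\to t^aq^{2a-1}U_j\,].$$
Multiplying by $C(\alpha)$ shows that $\mu_i(\alpha\sigma_j^a)\ge s$.

Choose $E$ with $H=H^{s-1}R_E(C(\alpha)U_j)\ne0$. Let $N$ be the subcomplex above formed by the copies of $U_j$. Then $H^sR_E(C(\alpha)N)$ is the kernel of a degree-preserving map $qH\to q^3H$. This kernel contains the part of lowest $q$-degree, so it is nonzero. It injects into $H^sR_E(C(\alpha\sigma_j^a)U_i)$, because $\mu_i(\alpha)\ge s$. Hence $\mu_i(\alpha\sigma_j^a)=s$, completing the induction.

**(b)** We use the method of Mairesse and Mathéus [MM]. Record the lengths, $1$ or $2$, of the proper Garside factors of $\beta_\ell$. If there is such a factor, let $a$ be the last letter of the last factor and $b$ the other generator. Using (a) and $b^{-1}=ab\Delta^{-1}$, right multiplication has the following effects.

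| Letter | Effect on the list of lengths | Change in $\nu$ |
|---|---|---|
| $a$ | append $1$ | $0$ |
| $b^{-1}$ | append $2$ | $-1$ |
| $b$ | change a final $1$ to $2$, or delete a final $2$ | $+1$ |
| $a^{-1}$ | delete a final $1$, or change a final $2$ to $1$ | $0$ or $-1$, respectively |

The list therefore has the law of the exponent sequence of a random walk $g_\ell$ on $\mathbb Z/3*\mathbb Z/3$. Each step chooses one of the two generators uniformly, with exponent $2$ with probability $p$ and exponent $1$ otherwise.

Let $\xi$ be a left-infinite reduced word, independent of the walk, whose exponents are independent and equal $1$ with probability $\pi$. Appending, changing or deleting the last exponent leaves the earlier ones independent with the same law. So this law is stationary provided
$$2\pi=(1-p)+(1-\pi)p+\pi\big(\pi p+(1-\pi)(1-p)\big),$$
that is,
$$\frac{2\pi-1}{\pi(1-\pi)}=1-2p.\tag{10}$$
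Equation (10) has a unique solution $\pi\in(0,1)$, and it decreases with $p$.

The last exponents of $\xi g_\ell$ and $g_\ell$ agree unless $\xi$ cancels at least $|g_\ell|-1$ syllables. Given $g_\ell$, this has probability at most $\max(\pi,1-\pi)^{|g_\ell|-1}$. Since the walk generates an infinite group, $|g_\ell|\to\infty$ in probability. So the probability that the list ends in $1$ tends to $\pi$.

By the table, the expected increment of $\nu$ tends to
$$\lambda(p)=\tfrac12\big(1-p(3-\pi)\big).$$
As $\nu$ is superadditive, Kingman's ergodic theorem gives $\nu(\beta_\ell)/\ell\to\lambda(p)$ almost surely. The function $\lambda$ is strictly decreasing, and it vanishes when $\pi=3-1/p$. This forces $1/3<p<1/2$, and substitution in (10) gives $12p^3-21p^2+9p-1=0$. ∎
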